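\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\tens}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cx}{\mathsf{x}}
\newcommand{\cy}{\mathsf{y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Wigner construction and field equations for quantum doubles]{Wigner construction and free field equations for quantum doubles}
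\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majid and McCormack realised each irrep of the quantum double $D(G)$ of a finite group as a space of fields on the noncommutative spacetime $\C G$, cut out by a mass-shell condition and a projector. They left open whether the projector can be replaced by a field equation. We show that it can. For any finite-dimensional Hopf algebra $H$ over any field, the irreps of $D(H)$ are all solution spaces of covariant first order equations on $H$ if and only if the differential calculus is connected. For fields with a prescribed fibre we find the optimal bound on the order. First order equations also exist for the irreps of $D(U_q(\cg))$, $0<q\le 1$. We then ask for a single equation of Dirac type. For finite-dimensional $H$ in characteristic zero, all irreps have one exactly when $H$ is semisimple, while no irrep has one if $\cg$ has rank at least $2$. For $su_2$, the case of 2+1 quantum gravity, every finite collection of massive particles has one, but it can be self-adjoint if and only if each nonzero spin occurs an even number of times.
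\end{abstract}
\maketitle

\section{Introduction}

The quantum double $D(G)$ of a finite group acts on the group algebra $\C G$ much as the Poincar\'e group acts on functions on Minkowski space. Its irreducible representations (irreps) $V_{\CC,\pi}$ are labelled by a conjugacy class and an irrep of a centraliser, which stand for mass and spin. The same picture with $D(U(su_2))$ acting on fuzzy $\R^3$, or its $q$-deformation, describes particles in Euclidean 2+1 quantum gravity \cite{BatMa,MS}. In each case one would like to complete Wigner's programme by presenting every particle as the space of solutions of a covariant differential equation on spacetime.

For finite groups this was taken up by Majid and McCormack \cite{MM}. Their main result embeds $V_{\CC,\pi}$ in the fields $\C G\tens W$, where $W$ is a $D(G)$-module that already contains $V_{\CC,\pi}$, and describes the image by a mass-shell condition and a momentum-dependent projector. Given a Laplacian with regular spectrum, they express the mass shell through a Klein--Gordon equation. They leave open whether the projector is also a field equation, and they anticipate that their methods extend to other doubles $D(H)$. For $D(U(su_2))$, Majid and Schroers \cite{MS} had earlier related the irreps of spin $0,\frac12,1$ to wave equations, and there are Lorentzian versions in \cite{SW,IS}.

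Our main result, in Section~\ref{secW}, completes the construction for every finite-dimensional Hopf algebra $H$ over any field. All irreps of $D(H)$ are solution spaces of covariant \emph{first order} equations if and only if the calculus on $H$ is connected (Theorem~\ref{main}). No projector or metric is needed. Moreover, for any $H$-module $W$, every subrepresentation $V\subseteq H\tens W$ is cut out by an equation of order at most $1+\ell$, where $\ell$ is the length of the kernel of $\eps\tens\id:V\to W$. This bound is attained for every $\ell$, already by finite groups. In the setting of \cite{MM} the equation is $\nabla\psi=0$ for a covariant derivative, which answers the question there. For finite groups we also determine which irreps have field equations when the calculus is not connected. For infinite-dimensional $H$ the exact condition is finite presentation (Theorem~\ref{fp}). It holds for all irreps of $D(U_q(\cg))$, $0<q\le1$, understood in the algebraic sense of Section~\ref{secpre}.

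These systems are usually overdetermined. The best one could ask for is a single equation like Dirac's, with as many components as the field, and preferably self-adjoint so that it comes from a real action. This is the problem of Fierz and Pauli \cite{FP}. In Section~\ref{secD} we show that, for finite-dimensional $H$ in characteristic zero, such determined equations exist for all irreps exactly when $H$ is semisimple. They can be taken self-adjoint for all finite quantum groups, and so for all finite groups.

In Section~\ref{secq} we turn to $U_q(\cg)$. In rank at least $2$, no irrep has a determined equation (Theorem~\ref{rank}). For $su_2$, every finite sum of massive irreps has one, but it has a self-adjoint one if and only if \emph{each nonzero spin occurs an even number of times} (Theorem~\ref{doubling}). Doubling was seen for a spin $\frac12$ model on such spaces in \cite{SKF}, and the mechanism behind our obstruction is that of Nielsen and Ninomiya \cite{NN}. What we prove is that it occurs for every nonzero spin, whatever the order and the auxiliary fields, and that it is the only obstruction.

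\section{Algebraic preliminaries}\label{secpre}

Let $H,K$ be nondegenerately paired Hopf algebras with bijective antipodes over a field $k$. We write $\Delta h=h_1\tens h_2$, and $m\mapsto m_{-1}\tens m_0$ for left coactions, see \cite{Ma,Mon}. Here $H$ serves as spacetime and as Lorentz symmetry, and $K$ as functions on momentum space. The main cases are $H$ finite-dimensional with $K=H^*$, and $H=U_q(\cg)$ with $K=\C_q[G]$. In the latter, $G$ is compact, connected and simply connected, $0<q\le 1$, and $q=1$ means $U(\cg)$ and $\C[G]$.

\subsection{Representations and fields}
A crossed $K$-module is a left module and left comodule $M$ on which the coaction of $xm$ is $x_1m_{-1}Sx_3\tens x_2m_0$. By a \emph{representation} of $D(H)$ we mean the full dual $V=M^*$ of a crossed module. Maps of representations are transposes of crossed module maps, and subrepresentations are annihilators of crossed submodules. The algebras act by
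\[ (hv)(m)=\langle m_{-1},h\rangle v(m_0),\qquad (vx)(m)=v(xm).\]
When $H$ is finite-dimensional we take $V$ finite-dimensional. Writing $vx=\langle x,v_{-1}\rangle v_0$ then identifies representations with crossed $H$-modules, which are the usual $D(H)$-modules.

A \emph{fibre} is an $H$-module $W$ dual to a finite-dimensional left $K$-comodule. If $K=H^*$ this is any finite-dimensional $H$-module. The free crossed module $P_W=K\tens W^*$ has the action by multiplication and the coaction $x\tens u\mapsto x_1u_{-1}Sx_3\tens x_2\tens u_0$. Restriction to $1\tens W^*$ gives the standard bijection \cite{CMZ,Bic}
\begin{equation}\label{adj} \{\text{crossed module maps }P_W\to M\}\cong\{\text{comodule maps }W^*\to M\}.\end{equation}
The space of \emph{fields} with fibre $W$ is $E_W=P_W^*=K^*\tens W$, with
\[ h(a\tens w)=h_1aSh_3\tens h_2w.\]
For finite-dimensional $H$ this is $H\tens W$. In general $K^*$ is a completion of $H$ containing the plane waves, that is, the characters of $K$.

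\subsection{Covariant calculi}
Let $L\subseteq K$ be a finite-dimensional subcoalgebra containing $1$. Then $I=L^\perp$ is a two-sided ideal inside $H^+=\ker\eps$, and defines a calculus
\[ \Omega^1=H\tens\Lambda^1,\qquad \Lambda^1=H^+/I,\qquad \extd a=a_1\tens\varpi(a_2)=\sum_i\del_ia\tens e^i,\]
where $\varpi(a)$ is the class of $a-\eps(a)$. For $x\in K$ put $(\del_xa)(y)=a(yx)$, so that $\del_x\del_y=\del_{xy}$. The partial derivatives $\del_i$ are the $\del_x$ for $x$ in the basis of $L^+=L\cap\ker\eps$ dual to $\{e^i\}$. The calculus is \emph{connected} if $\ker\extd=k1$, and we call it \emph{generating} if $L$ generates $K$ as an algebra. For Hopf $\star$-algebras, it is a $\star$-calculus if $L^\star=L$.

If $H$ is finite-dimensional then these are all the $D(H)$-covariant calculi, as in \cite[Lemma 4.4]{MM} for groups. Indeed, left-covariant calculi correspond to right ideals $I\subseteq H^+$ \cite{Wor}. The map $a\tens b\mapsto ab_1\tens b_2$ identifies the universal calculus, under the adjoint action, with $E_{H^+}$ for the adjoint action on $H^+$. This action descends to the quotient exactly when $I$ is stable under it. Since $hb=(h_1bSh_2)h_3$, this means that $I$ is two-sided.

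\subsection{Field equations}
A \emph{symbol} $\sigma=\sum_jx_j\tens A_j\in K\tens\Hom(W,W')$ defines an operator $D=\sum_j\del_{x_j}\tens A_j:E_W\to E_{W'}$. It is the transpose of a $K$-linear map $D^t:P_{W'}\to P_W$. We call $D$ \emph{covariant} if it is a map of representations. By (\ref{adj}) all such maps have a symbol, and covariance means
\begin{equation}\label{cov} \sigma(h_1aSh_3)h_2=h\sigma(a),\qquad a,h\in H.\end{equation}
We say that $D$ has \emph{order} at most $d$ if $\sigma\in L^d\tens\Hom(W,W')$, i.e.\ if $D$ is a polynomial of degree at most $d$ in the $\del_i$ with constant matrix coefficients. A \emph{field equation} for $V$ is an equation $D\psi=0$, with $D$ covariant of finite order and $\ker D\cong V$. A first order one has the form $(\sum_i\gamma^i\del_i+\gamma^0)\psi=0$.

If $N$ is a subcomodule of a crossed module then so is $L^jN$. By (\ref{adj}), any subcomodule $R\subseteq L^d\tens W^*$ of $P_W$ therefore defines a covariant operator
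\begin{equation}\label{DR} D_R:E_W\to E_{R^*}\quad\text{of order at most }d,\qquad \ker D_R=(KR)^\perp=(P_W/KR)^*.\end{equation}

\section{Wigner construction for irreps of $D(H)$}\label{secW}

\subsection{Recap of the construction for $D(G)$}
For $H=\C G$, let $\CC$ be the class of $r\in G$, let $C_G$ be the centraliser of $r$ and let $\pi$ be an irrep of $C_G$. Then $V_{\CC,\pi}$ is the induced $G$-module with its grading by $\CC$. In $E_W$ the element $g\tens w$ has grade $g$, and
\begin{equation}\label{kerG}\ker D=\bigoplus_{g\in G}g\tens\ker\sigma(g).\end{equation}
This $E_W$ is the bundle $E'$ of \cite{MM}, except that the inverse grading is used there, which interchanges $\CC$ and $\CC^{-1}$. The covariant calculi $\Omega^1_\rho$ have $L$ spanned by $1$ and the matrix entries of a representation $\rho$ of $G$. They are connected exactly when $\rho$ is faithful.

In \cite[Lemma 3.4, Corollaries 3.7 and 4.17]{MM}, $W$ is a $D(G)$-module containing $V_{\CC,\pi}$, and the wave operator $\square g=\lambda(g)g$ obeys $\square(gh)=\square(g)h+g\square(h)+2(\extd g,\extd h)$ for a bimodule inner product. Regularity requires in particular that $\lambda(g)\ne0$ for $g\ne e$. Since $\lambda$ is additive on $\ker\rho$, and hence zero there, regularity forces connectedness. The converse fails. For $\Z_3$ with a faithful character, $\Lambda^1\tens\Lambda^1$ is a nontrivial character, so every bimodule inner product vanishes and $\lambda=0$.

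For any finite-dimensional $H$, (\ref{adj}) says that the maps $V\to E_W$ are the \emph{transfer maps}
\[ v\mapsto v_{-1}\tens\phi(v_0),\qquad \phi\in\Hom_H(V,W).\]
Thus $V_{\CC,\pi}$ embeds in $E_W$ exactly when $\pi$ occurs in the restriction of $W$ to $C_G$. Up to normalisation, the transfer map of \cite{MM} is the case where $\phi$ is an inclusion of $D(G)$-modules.

\subsection{Free field equations and their order}

\begin{theorem}\label{main}
Let $H$ be a finite-dimensional Hopf algebra over any field, with a $D(H)$-covariant calculus. The following are equivalent:
\begin{enumerate}
\item[(a)] the calculus is connected;
\item[(b)] the calculus is generating;
\item[(c)] every representation of $D(H)$ has a first order field equation;
\item[(d)] the trivial representation has a field equation.
\end{enumerate}
In this case let $V\subseteq E_W$ be any subrepresentation, and let $\ell$ be the length of the kernel of $\phi=\eps\tens\id:V\to W$ as an $H$-module. Then $V=\ker D$ for a covariant operator $D$ on $E_W$ of order at most $1+\ell$.
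\end{theorem}
\begin{proof}
We first deduce the last statement from (b). Let $p:P_W\to M$ be the surjection dual to $V\subseteq E_W$, and put $M_j=p(L^j\tens W^*)$. These are subcomodules with $M_{j+1}=LM_j$. If $M_{j+1}=M_j$ then $M_j$ is a $K$-submodule containing the generators, so $M_j=M$. Since $M/M_0=(\ker\phi)^*$ has length $\ell$, it follows that $M_\ell=M$.

Let $R=\ker p\cap(L^{\ell+1}\tens W^*)$, a subcomodule. Then $L^{\ell+1}\tens W^*\subseteq L^\ell\tens W^*+R$. So $L^\ell\tens W^*+KR$ is stable under $L$ and equals $P_W$. Hence
\[ \ker p=KR+\big(\ker p\cap(L^\ell\tens W^*)\big)=KR,\]
and $V=\ker D_R$ by (\ref{DR}). Taking $W=V$ and $\phi=\id$ gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is clear.

Assume (d). The algebra $K'$ generated by $L$ is a finite-dimensional sub-bialgebra, hence a Hopf subalgebra. By the Nichols--Zoeller theorem \cite{NZ}, $K$ is free over $K'$. The symbol of the equation has entries in $K'$, so the cokernel of $D^t$ has the form $K\tens_{K'}M'$. Its dimension, which is $1$, is therefore divisible by the rank of $K$ over $K'$. This gives (b).

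Finally, $\ker\extd$ is the annihilator of $KL^+$, and (b) gives $KL^+=\ker\eps$. So (b)$\Rightarrow$(a). For (a)$\Rightarrow$(d), use the covariant operator $\extd:E_k\to E_{\Lambda^1}$.
\end{proof}

When $\phi$ is an inclusion of representations, the equation has a geometric form. Part (ii) below answers the question in \cite[Sec.~4.3.3]{MM}. A different link between crossed modules and flat connections appears in \cite{KK}.

\begin{proposition}\label{nabla}
Let $H$ be finite-dimensional with a connected covariant calculus.

(i) For any representation $V$, the formula
\[ \nabla(a\tens v)=\extd a\tens v-a\varpi(v_{-1})\tens v_0\]
defines a $D(H)$-covariant left covariant derivative $E_V\to\Omega^1\tens_HE_V$. Its kernel is the image of the transfer map $v\mapsto v_{-1}\tens v_0$.

(ii) Let $H=\C G$ with $G\neq\{e\}$, and let $V\subseteq W$ be $D(G)$-modules. Then the transferred copy of $V$ in $E_W$ is the kernel of a $D(G)$-covariant left covariant derivative on $E_W$.
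\end{proposition}
\begin{proof}
(i) Let $\Theta(a\tens v)=av_{-1}\tens v_0$, with inverse $a\tens v\mapsto aSv_{-1}\tens v_0$. It commutes with left multiplication by $H$. The crossed module condition makes it an isomorphism from the tensor product representation $H\tens V$ to $E_V$. By the Leibniz rule,
\[ \nabla\Theta(a\tens v)=(\extd a)v_{-1}\tens v_0=\extd a\tens_H\Theta(1\tens v).\]
So $\nabla$ is $\extd\tens\id$ transported by $\Theta$. It is therefore covariant, with kernel $\Theta(1\tens V)$.

(ii) Write $W=V\oplus V'$ and use (i) on $E_V$. The nonzero ideal $\Lambda^1$ of the semisimple algebra $\C G/I$ has a unit $\omega$, which is central. On $E_{V'}$ put $\nabla(g\tens w)=g(\varpi(g)-\omega)\tens w$. This is covariant and obeys the Leibniz rule. It is injective, because $\varpi(g)-\omega=(g-2)\omega$ in $\C G/I$ and $g-2$ is invertible.
\end{proof}

\subsection{Sharp results for finite groups}
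For groups the order can also be bounded by the size of the mass shell, whatever the spin and the fibre.

\begin{proposition}\label{shell}
Let $\rho$ be faithful and let $V\subseteq E_W$ be a subrepresentation with grades in $\CC$. Then $V$ is the kernel of a covariant operator on $E_W$ of order at most $|\CC|$. For a $\star$-calculus, order $\lceil|\CC|/2\rceil$ suffices.
\end{proposition}
\begin{proof}
Let $d$ be the stated bound. For each $g\in G$ we claim that some $f_g\in L^d$ vanishes on $\CC\setminus\{g\}$ but not at $g$. In general, $L$ separates points and we use one factor for each element of $\CC\setminus\{g\}$. For a $\star$-calculus take $\rho$ unitary. Then $L$ contains all real affine functions of the matrix $\rho(g)$, and $\rho(G)$ lies on a sphere. No three points of a sphere are collinear, so one factor serves for two elements.

Write $V=\bigoplus_g g\tens V(g)$. The elements $f_g\tens u$ with $u\in V(g)^\perp$ lie in the subcomodule $R=V^\perp\cap(L^d\tens W^*)$. Multiplying them by the delta-functions $\delta_g$ shows that $KR=V^\perp$, and (\ref{DR}) applies.
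\end{proof}

\begin{example}\label{sharp}
All of these bounds are optimal. Let $n\ge2$ and $\zeta=e^{\pi\ii/n}$, and let $X,Z$ be the $n\times n$ shift and clock matrices, with $ZXZ^{-1}=\zeta^2X$. Let $G$ be the finite group generated by $\zeta1,X,Z$, with $\rho$ its defining representation. The class of $X$ is $\CC=\{zX: z^n=1\}$, and $gXg^{-1}=\chi(g)X$ defines a character $\chi$. For $1\le s\le n$ take $W=1\oplus\chi\oplus\cdots\oplus\chi^{s-1}$. The fields
\[ zX\tens(1,z,\dots,z^{s-1}),\qquad z^n=1,\]
span a copy of $V_{\CC,1}$, and $\ell=n-s$ by the Vandermonde determinant. Suppose that a symbol $\sigma$ of order $d$ kills these fields. On the $2n$-th roots of unity, $\sigma(zX)(1,z,\dots,z^{s-1})$ is given by a polynomial of degree at most $d+s-1$ with $n$ zeros. If $d\le\ell$ then it vanishes identically, and $z=\zeta$ gives an extra solution. So order $1+\ell$ is necessary.

Now take any field equation for $V_{\CC,1}$, of order $d$ and with any fibre $W$. By (\ref{kerG}), some maximal minor of $\sigma(zX)$ is nonzero at $z=\zeta$ and vanishes when $z^n=1$. Hence $d\dim W\ge n$. In particular a first order equation needs $\dim W\ge\dim V_{\CC,1}$, so the choice $W=V$ in Theorem~\ref{main} cannot be improved in general. For the $\star$-calculus given by $\rho\oplus\bar\rho$, the same argument with Laurent polynomials gives $2d\dim W\geq n$. With $W=\C$, both bounds of Proposition~\ref{shell} are attained.
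\end{example}

The tautological calculus of \cite{MM}, where $\rho$ is $V_{\CC,\pi}$ itself as a $G$-module, need not be connected. For an arbitrary calculus we have the following criterion.

\begin{proposition}\label{disc}
Let $N=\ker\rho$ and $\widetilde C=\{g\in G: grg^{-1}\in rN\}$. Then $V_{\CC,\pi}$ has a field equation for $\Omega^1_\rho$ if and only if $\CC N=\CC$ and $\pi$ extends to a representation of $\widetilde C$. In this case it has a first order one.
\end{proposition}
\begin{proof}
A symbol of finite order depends only on $gN$, and (\ref{cov}) reads $\sigma(hgh^{-1})h=h\sigma(g)$. So the set of grades in (\ref{kerG}) is a union of $N$-cosets, and $\ker\sigma(r)$ is stable under $\widetilde C$. This proves necessity.

Conversely, induce an extension of $\pi$ from $\widetilde C$ to $G$. The result $W=\bigoplus_b W_b$ is graded by the class of $rN$ in $G/N$. Put
\[ \sigma(g)w=(\rho(g)-\rho(b))\tens w,\qquad w\in W_b,\]
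with $G$ acting on the first factor by conjugation. This is covariant and first order, and $\ker\sigma(g)=W_{gN}$. The solutions have grades $\CC N=\CC$, and $C_G$ acts in grade $r$ by $\pi$.
\end{proof}

\begin{example}
For $G=S_3$, the tautological calculus is connected for five of the eight irreps. The others are the two one-dimensional irreps and $V_{\CC,1}$ for $\CC$ the $3$-cycles. These have $N\supseteq\Z_3$ and $\CC N\ne\CC$, so they have no field equation in their own calculus. With $\rho$ the two-dimensional irrep, all eight have first order equations. For the two irreps with $\CC$ the $2$-cycles one can take $W$ trivial or sign, and $\sigma(g)=\Tr\rho(g)$.
\end{example}

\subsection{Infinite-dimensional Hopf algebras}
If $V$ is infinite-dimensional then it cannot serve as its own fibre. Instead we adjoin finitely many derivatives of the field as new components.

\begin{theorem}\label{fp}
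Let $H,K$ be as in Section~\ref{secpre}, with a generating calculus. A representation $V=M^*$ has a field equation if and only if $M$ is finitely presented as a $K$-module, and it then has a first order one. In particular, if $K$ is left noetherian then every irrep has a first order field equation. This applies to $H=U_q(\cg)$ for $0<q\le1$.
\end{theorem}
\begin{proof}
A field equation presents $M$ as the cokernel of $D^t$, a map of free modules of finite rank. Conversely, suppose that $M$ is finitely presented. Comodules are locally finite, so a finite-dimensional subcomodule $M_0$ generates $M$ over $K$. The kernel of $K\tens M_0\to M$ is finitely generated, hence generated by its intersection with $L^d\tens M_0$ for some $d\ge1$.

Let $U=L^{d-1}M_0$, let $R$ be the kernel of $L\tens U\to M$, and let $N=(K\tens U)/KR$. By (\ref{DR}), $N^*$ has a first order field equation. We show that the natural map $N\to M$ is bijective. Write $[u]$ for the class of $1\tens u$. If $x\in L$ and $u,xu\in U$ then $x[u]=[xu]$. By induction, $y[m]=[ym]$ for $y\in L^{d-1}$ and $m\in M_0$, so $K\tens M_0\to N$ is onto. It sends a relation $\sum_i x_iy_i\tens m_i$ of $M$, with $x_i\in L$ and $y_i\in L^{d-1}$, to $\sum_i x_i[y_im_i]$. This is zero because $\sum_i x_i\tens y_im_i\in R$. We obtain a surjection $M\to N$ whose composite with $N\to M$ is the identity, as required.

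If $M$ is simple then any nonzero finite-dimensional subcomodule generates it over $K$. It is then finitely presented when $K$ is left noetherian, as $\C_q[G]$ is \cite[Chap.~I.8]{BG}.
\end{proof}

\section{Determined and self-adjoint equations}\label{secD}

We call a field equation \emph{determined} if $D$ maps $E_W$ to itself, as for the Dirac equation.

\subsection{Adjoints and reduction to first order}\label{secadj}
Whenever we speak of adjoints, $H$ is either a finite-dimensional Hopf $C^*$-algebra or $U_q(\cg)$ with its compact $\star$-structure, and fibres are $\star$-representations. Then $K$ is cosemisimple with a faithful Haar state $\int$, and $S^2h=\mu h\mu^{-1}$ for a grouplike $\mu\in H$. Here $\mu=1$, except for $q<1$ where it is the usual element of the Cartan part.

For an operator $D$ with symbol $\sigma$, put $\widehat D(a)=\sigma(a\mu^{-1})$. This applies to $\sigma$ an algebra automorphism $x\mapsto\hat x$ of $K$ that preserves $L$, so it respects products and orders. Condition (\ref{cov}) takes the two equivalent forms
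\begin{equation}\label{cov2} \widehat D(h_1aS^{-1}h_3)h_2=h\widehat D(a),\qquad \widehat D(h_1a)h_2=h_1\widehat D(ah_2).\end{equation}
We define $D^\dagger$ by applying $\star\tens\dagger$ to $\widehat D\in K\tens\Hom(W,W')$, so that $\widehat D^\dagger(a)=\widehat D((Sa)^\star)^\dagger$. The adjoint of the second identity in (\ref{cov2}) is
\[ h_2\widehat D^\dagger((S^{-1}h_1)a)=\widehat D^\dagger(aS^{-1}h_2)h_1.\]
Replacing $a\tens h$ by $h_1a\tens h_2$ gives the first identity for $D^\dagger$. So $D^\dagger$ is covariant if $D$ is.

To see the meaning of this, associate to a momentum space wave function $f\in K\tens W$ the field $y\mapsto\int\hat yf$. Then $D$ acts by $f\mapsto\widehat Df$, and $D=D^\dagger$ says that the action $\int f^\dagger\widehat Df$ is real. A nondegenerate indefinite invariant form on $W$ gives nothing new, since its Gram matrix can be absorbed into $D$.

The next lemma is a covariant version of Higman's linearisation trick \cite{Hig}, and of its self-adjoint form as used in \cite{And}.

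\begin{lemma}\label{lin}
Let $K$ be cosemisimple. A representation with a determined field equation has a determined first order one. For a $\star$-calculus, the same holds for self-adjoint equations.
\end{lemma}
\begin{proof}
Let $D$ act on $E_W$ with order at most $d\geq2$, and let $U=L\tens W^*\subseteq P_W$. The induced map $\beta^t:K\tens U\to P_W$ sends the subcomodule $L^{d-1}\tens U$ onto $L^d\tens W^*$. By cosemisimplicity, $D^t|_{W^*}$ lifts to a comodule map into $L^{d-1}\tens U$. So $D=\alpha\beta$, with $\alpha,\beta$ covariant of orders at most $d-1$ and $1$. In the two cases, replace $D$ by
\[ \begin{pmatrix}0&\alpha\\ \beta&-1\end{pmatrix},\qquad \begin{pmatrix}0&\alpha&\beta^\dagger\\ \alpha^\dagger&0&-2\\ \beta&-2&0\end{pmatrix}.\]
The lower rows express the new components in terms of the first. The top row then becomes $D\psi=0$, respectively $\frac12(D+D^\dagger)\psi=0$. The order is now at most $d-1$, and we repeat.
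\end{proof}

\subsection{The finite-dimensional case}

\begin{theorem}\label{fin}
Let $H$ be finite-dimensional over a field of characteristic zero, with a connected covariant calculus.

(i) Every irrep of $D(H)$ has a determined field equation if and only if $H$ is semisimple. The equations can then be taken first order.

(ii) If $H$ is a Hopf $C^*$-algebra with a $\star$-calculus, then every representation has a self-adjoint first order field equation.
\end{theorem}
\begin{proof}
(i) In characteristic zero, semisimplicity of $H$, of $K$ and of $D(H)$ are equivalent, by \cite{LR} and \cite[Cor.~10.3.13]{Mon}. When they hold, $V\subseteq E_V$ is the kernel of a covariant idempotent. This has finite order because $L$ generates $K$, and Lemma~\ref{lin} applies.

Conversely, a determined equation for the trivial representation gives an exact sequence $K^s\to K^s\to k\to0$. Let $N\not\cong k$ be a simple $K$-module. The induced map $N^s\to N^s$ has kernel $\Hom_K(k,N)=0$, so it is bijective. Its cokernel contains $\Ext^1_K(k,N)$, which therefore vanishes. Also $\Ext^1_K(k,k)$ is the space of primitive elements of $H$. This is zero, since in characteristic zero the powers of a nonzero primitive element are linearly independent. So $k$ is projective. Then $K$ has an integral with nonzero counit and is semisimple by Maschke's theorem.

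(ii) Take a field equation $D$ from Theorem~\ref{main}. The representation $x\mapsto\del_x$ of the finite-dimensional $C^*$-algebra $K$ is a $\star$-representation for some inner product on $H$. Hence $\ker D^\dagger D=\ker D$, and Lemma~\ref{lin} applies to $D^\dagger D$.
\end{proof}

\begin{example}
For a finite group and a $\star$-calculus with $\rho$ faithful and unitary, take $W=V_{\CC,\pi}$. For $v$ of grade $c$ put
\[ \sigma(g)v=\big(\dim\rho-\operatorname{Re}\Tr\rho(gc^{-1})\big)v.\]
The scalar vanishes only for $g=c$. So $V_{\CC,\pi}$ is the solution space of a self-adjoint equation $(\sum_i\gamma^i\del_i+m)\psi=0$, with scalar mass term $m=\dim\rho-\operatorname{Re}\Tr\rho(r)$.
\end{example}

\section{Field equations for $D(U_q(\cg))$ and particle doubling}\label{secq}

In this section $H=U_q(\cg)$ with $0<q\le1$. As $K$ is cosemisimple, each $P_W$ is projective by (\ref{adj}). We use two consequences. First, a map from a subrepresentation of $E_W$ to $E_{W'}$ extends to a covariant operator. Second, for covariant operators $D,F$ defined on $E_W$,
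\begin{equation}\label{div} \ker D\subseteq\ker F\quad\Longrightarrow\quad F=D'D\ \text{ for some covariant }D'.\end{equation}

\subsection{Casimirs and the case of higher rank}
By the Peter--Weyl decomposition we can write uniquely
\[ \widehat D(a)=\sum_Y\Tr_Y\big((a\tens1)\Phi_Y\big),\qquad \Phi_Y:Y\tens W\to Y\tens W',\]
a finite sum over irreducible fibres $Y$. The second form of (\ref{cov2}) says that $\Phi_Y\Delta(h)=\Delta^{\rm op}(h)\Phi_Y$. Composing with the flip, we find that the covariant operators $E_W\to E_{W'}$ form the space
\begin{equation}\label{tube} \bigoplus_Y\Hom_H(Y\tens W,W'\tens Y),\end{equation}
familiar from Ocneanu's tube algebra \cite{GJ,NY}.

Let $T$ be the complex maximal torus. Each $t\in T$ is a character of $K$, acting on vectors of weight $\nu$ by $t^\nu$. The matrix $\widehat D(t)$ preserves weights, is regular in $t$ and is multiplicative in $D$. It describes the action on plane waves,
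\begin{equation}\label{wave} D(t\mu^{-1}\tens w)=t\mu^{-1}\tens\widehat D(t)w.\end{equation}
Let $\CR$ be the universal $R$-matrix, with $\CR=1$ for $q=1$. It obeys $\CR\Delta=\Delta^{\rm op}\CR$ and $(\id\tens\Delta)\CR=\CR_{13}\CR_{12}$. It is triangular for the weights of the first factor, with diagonal part $q^{(\lambda,\nu)}$ on weights $\lambda,\nu$. Taking $\Phi_Y=\CR$ for a single $Y$ defines a \emph{Casimir} $\kappa_Y$ on every $E_W$, with
\begin{equation}\label{cas} \widehat\kappa_Y(t)=\Tr_Y(tq^\nu)\quad\text{on weight }\nu,\end{equation}
where $q^\nu\in T$ acts on weight $\lambda$ by $q^{(\lambda,\nu)}$. Using $\CR_{21}^{-1}$ in place of $\CR$ gives $\kappa_Y'$, with $q^{-\nu}$ in (\ref{cas}). Both parts of the next lemma are of a standard kind; for (ii) compare the generalised characters of \cite{EK}.

\begin{lemma}\label{central}
(i) The Casimirs $\kappa_Y,\kappa_Y'$ commute with all covariant operators.

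(ii) A covariant operator $D$ with $\widehat D(t)=0$ for all $t\in T$ is zero.
\end{lemma}
\begin{proof}
(i) Let $D$ have a single component $\Phi$, with index $Y'$. On $Y\tens Y'\tens W$, covariance gives $\Phi_{23}\CR_{13}\CR_{12}=\CR_{12}\CR_{13}\Phi_{23}$. So
\[ \widehat{D\kappa_Y}(a)=\Tr_{12}\big(\Delta^{\rm op}(a)\Phi_{23}\CR_{13}\big)=\Tr_{12}\big(\CR_{12}^{-1}\Delta^{\rm op}(a)\CR_{12}\CR_{13}\Phi_{23}\big)=\widehat{\kappa_YD}(a).\]
The same proof applies to $\CR_{21}^{-1}$.

(ii) Otherwise choose $Y$ with $\Phi_Y\ne0$ and with maximal highest weight $\lambda$. Let $Y_\lambda$ be its highest weight line. The coefficient of $t^\lambda$ in $\widehat D(t)$ vanishes, so the composite
\[ Y\tens W\to W'\tens Y\to W'\tens Y_\lambda\]
kills $Y_\lambda\tens W$. Regarding the last $Y_\lambda$ as a quotient of $Y$, the composite is linear over the negative Borel subalgebra, over which $Y_\lambda\tens W$ generates $Y\tens W$. So the composite is zero. But the image of the first map contains a nonzero highest weight vector, and any such vector of $W'\tens Y$ has a nonzero component in $W'\tens Y_\lambda$.
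\end{proof}

\begin{theorem}\label{rank}
If $\cg$ has rank at least $2$, then no nonzero finite direct sum of irreps of $D(U_q(\cg))$ has a determined field equation.
\end{theorem}
\begin{proof}
Let $D:E_W\to E_W$ be covariant, with $\ker D$ a finite direct sum of irreps. Let $\CZ$ be the commutative algebra of operators on $E_W$ generated by the $\kappa_Y$. It acts on $\ker D$ by Lemma~\ref{central}. A simple crossed module is finitely generated over $K$, so its endomorphisms form a division algebra of at most countable dimension over $\C$, which must be $\C$. Hence the annihilator $J\subseteq\CZ$ of $\ker D$ has finite codimension.

Let $A$ be the algebra of weight-preserving elements of $\C[T]\tens\End(W)$. The algebra $\C[T]$ is a finite module over the span of the characters $\Tr_Y$. So by (\ref{cas}), $A$ is a finite module over the central image of $\CZ$. By (\ref{div}) we have $AJ\subseteq A\widehat D$, so $A/A\widehat D$ is finite-dimensional. Thus $\det\widehat D(t)$ has finitely many zeros on $T$. As $\dim T\ge2$ it has none, and $\widehat D$ is invertible in $A$.

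The inverse is integral over $\CZ$. This gives a relation $1+z_1D+\dots+z_sD^s=0$ on $T$, with $z_i\in\CZ$. By Lemma~\ref{central}(ii) it holds for the operators themselves, so $\ker D=0$.
\end{proof}

\subsection{Massive irreps of $D(U_q(su_2))$}
Let $W_n$ be the irreducible fibre with weights $n,n-2,\dots,-n$, and write $E_n,P_n$ for $E_{W_n},P_{W_n}$. In this subsection, orders refer to the 4D calculus, for which $L$ is spanned by $1$ and the matrix entries of $W_1$. Then $L^d$ is spanned by the entries of $W_0,\dots,W_d$. For $\theta\in\R$, let $t_\theta\in T$ act on weight $m$ by $e^{\ii m\theta}$. It is a $\star$-character, so $\widehat D^\dagger(t_\theta)=\widehat D(t_\theta)^\dagger$.

For $q=e^{2\eta}<1$ define
\[ \cx=\frac{\kappa_{W_1}+\kappa'_{W_1}}4,\qquad \cy=\frac{\kappa_{W_1}-\kappa'_{W_1}}{4\ii\sinh\eta},\qquad c_m=\cosh m\eta,\qquad s_m=\frac{\sinh m\eta}{\sinh\eta}.\]
For $q=1$ put $c_m=1$ and $s_m=m$. In this case let $\cx,\cy$ have symbols $\frac12\Tr g$ and $\frac1{2\ii}(g-g^{-1})$ at $g\in SU_2$, the latter acting on $W$ as an element of $sl_2$. By (\ref{cov2}), a covariant symbol at $g$ intertwines the action of any Lie algebra element that commutes with $g$. So for all $q$, the operators $\cx,\cy$ are covariant, have first order and commute with all covariant operators. Their values at $t_\theta$ on weight $m$ are the coordinates of
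\[ p_m(\theta)=(c_m\cos\theta,\ s_m\sin\theta).\]
For $n\ge0$, the points $p_{\pm n}(\theta)$ are Zariski dense in the irreducible curve $Q_n=0$, where
\[ Q_0=\cy,\qquad Q_n=1-\frac{\cx^2}{c_n^2}-\frac{\cy^2}{s_n^2}\quad(n\geq1).\]
The ellipses are nested, as we see from
\begin{equation}\label{nest} Q_n(p_m(\theta))=\Big(1-\frac{c_m^2}{c_n^2}\Big)\cos^2\theta+\Big(1-\frac{s_m^2}{s_n^2}\Big)\sin^2\theta,\qquad n\ge1.\end{equation}
Let $F_n=Q_nQ_{n-2}\cdots$, ending with $Q_1$ or $Q_0$. It has degree $n+1$. These ellipses go back to Pusz \cite{Pus}, and the $C^*$-algebraic form of part (i) below is in \cite{GJ,NY}. We need the polynomial version.

\begin{lemma}\label{End}
(i) The algebra of covariant operators on $E_n$ is $\C[\cx,\cy]/(F_n)$, and those of order at most $d$ are the polynomials of degree at most $d$. Both $\cx$ and $\cy$ are self-adjoint.

(ii) For $n\ge2$ there is a covariant $B:E_{n-2}\to E_n$ with $BB^\dagger=Q_n$ on $E_n$ and $B^\dagger B=Q_n$ on $E_{n-2}$.
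\end{lemma}
\begin{proof}
(i) A polynomial in $\cx,\cy$ vanishes at all $t_\theta$ on $W_n$ exactly when $F_n$ divides it. The $t_\theta$ are Zariski dense in $T$, so by Lemma~\ref{central}(ii) this is also the condition for it to vanish on $E_n$. Hence the polynomials of degree at most $d$ give a space of operators of dimension $\sum_{j=0}^d(\min(j,n)+1)$. By (\ref{tube}) and the Clebsch--Gordan rule, this is the dimension of the space of all covariant operators of order at most $d$. Self-adjointness holds at each $t_\theta$, hence holds.

(ii) By (\ref{tube}) with $Y=W_1$, there is a nonzero first order $B$. Then $BB^\dagger$ is a polynomial of degree at most $2$, and it is nonzero because the Haar state is faithful. It vanishes at all $p_n(\theta)$, since $W_{n-2}$ has no weight $n$. So it is a multiple of $Q_n$. The multiple is positive by (\ref{nest}) with $m=n-2$, and we rescale $B$ to make it $1$. Weight spaces are one-dimensional, so $B^\dagger B$ and $BB^\dagger$ have the same value at $t_\theta$ on each weight of $W_{n-2}$. Hence $B^\dagger B=Q_n$.
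\end{proof}

We call $p=p_m(\theta)$, with $m\in\Z$ and $0<\theta<\pi$, a \emph{massive point}. It has mass $\theta$, helicity $m/2$ and spin $n/2$, where $n=|m|$. By (\ref{nest}) and the definition of $Q_0$,
\begin{equation}\label{one} Q_j(p)=0\quad\Longleftrightarrow\quad j=n.\end{equation}
Let $\cm_p\subset\C[\cx,\cy]$ be the ideal of $p$, and define
\[ V_p=\{\psi\in E_n:\ \cm_p\psi=0\}.\]
For $q=1$, $\cx$ fixes the conjugacy class $\CC$ of $t_\theta$ and $\cy$ selects the character $\pi$ of weight $m$ of its centraliser. So these are the completed $V_{\CC,\pi}$ for all noncentral classes of $SU_2$.

\begin{lemma}
The $V_p$ are pairwise non-isomorphic irreps. Every copy of $V_p$ in any $E_W$ is annihilated by $\cm_p$.
\end{lemma}
\begin{proof}
By (\ref{wave}), $V_p$ contains a plane wave and is nonzero. A map $V_p\to E_W$ extends to a covariant operator, so it commutes with $\cx,\cy$. This gives the second statement, and distinguishes the $V_p$. Dually, for $M=P_n/\cm_pP_n$, any map $f:P_j\to M$ obeys $f\circ Q_j^t=Q_j(p)f$.

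Let $N\subseteq M$ be a nonzero crossed submodule. By (\ref{adj}) there is a nonzero map $f:P_j\to N$, and we take $j$ minimal. By Lemma~\ref{End}, $Q_j^t$ is zero on $P_j$ if $j\le1$ and factors through $P_{j-2}$ otherwise. So $Q_j(p)f=0$, and $j=n$ by (\ref{one}). By projectivity and Lemma~\ref{End}(i), every map $P_n\to M$ is a multiple of the quotient map. Hence $N=M$.
\end{proof}

\subsection{The doubling theorem}

\begin{theorem}\label{doubling}
Let $0<q\le1$, and fix a generating $\star$-calculus on $U_q(su_2)$, such as the 4D one. Let $V=V_{p^1}\oplus\dots\oplus V_{p^N}$ be a finite sum of massive irreps.

(i) $V$ has a determined first order field equation.

(ii) $V$ has a self-adjoint field equation if and only if, for each $n\ge1$, the number of summands of spin $n/2$ is even. It then has a self-adjoint first order one.
\end{theorem}
\begin{proof}
We begin with necessity in (ii). Let $D=D^\dagger$ on $E_W$ have kernel $V$, and fix $n\geq1$. Let $D_n(\theta)$ be the restriction of $\widehat D(t_\theta)$ to weight $n$, a Hermitian matrix of trigonometric polynomials. In any representation, consider the vectors of weight $n$ on which $K$ acts by the character $t_\theta\mu^{-1}$. In $E_W$ these are the plane waves $t_\theta\mu^{-1}\tens w$ with $w$ of weight $n$. By (\ref{wave}) and (\ref{one}), in $V_p$ they form a line if $p=p_n(\theta)$ and are zero otherwise. Hence
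\begin{equation}\label{count} \dim\ker D_n(\theta)=\#\{i:\ p^i=p_n(\theta)\}.\end{equation}
Since $p_{-n}(\theta)=p_n(-\theta)$, the sum of (\ref{count}) over $\theta\in\R/2\pi\Z$ is the number of summands of spin $n/2$.

Let $\theta_0$ be a real zero of $\det D_n$. Then $p=p_n(\theta_0)$ is one of the $p^i$, so $\sin\theta_0\neq0$. Let $f$ be the product of $\cx-c_n\cos\theta_0$ with a polynomial that vanishes at all $p^i\neq p$ but not at $p$. It annihilates $\ker D$, so $f=D'D$ by (\ref{div}). Therefore
\[ D_n'(\theta)D_n(\theta)=f(p_n(\theta))\,\id,\]
and the scalar on the right has a simple zero at $\theta_0$. It follows that the Smith normal form of $D_n$, over power series in $\theta-\theta_0$, has diagonal entries $1$ or $\theta-\theta_0$. So the order of the zero of $\det D_n$ is $\dim\ker D_n(\theta_0)$. But $\det D_n$ is a nonzero real trigonometric polynomial, and has an even number of zeros on the circle counted with multiplicity. This proves necessity.

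For the constructions, all covariant operators have finite order, and by Lemma~\ref{lin} we may ignore the order. Direct sums of equations are allowed. Spin zero is given by the self-adjoint operator $\cx-\cos\theta$ on $E_0$. It remains to find, for each $n\ge1$, a determined equation for one irrep of spin $n/2$ and a self-adjoint one for any two. For $n=1$ we read $E_{n-2}=0$, $B=0$ and $F_{n-2}=1$ in what follows.

Suppose that $f,u,u',v\in\C[\cx,\cy]$ obey
\begin{equation}\label{bez} uu'Q_n-fv\equiv1\pmod{F_{n-2}}.\end{equation}
We claim that on $E_n\oplus E_{n-2}$,
\begin{equation}\label{block} D=\begin{pmatrix}f&uB\\ u'B^\dagger&v\end{pmatrix}\quad\text{has}\quad\ker D=\{(\psi,0):\ f\psi=Q_n\psi=0\}.\end{equation}
Indeed, let $D(\psi,\psi')=0$. Apply $u'B^\dagger$ to the first row and subtract $f$ times the second. By (\ref{bez}) this gives $\psi'=0$, and so $f\psi=0$. Then $B^\dagger\psi$ is killed by $f$ and $u'$, hence is zero by (\ref{bez}). Thus $Q_n\psi=BB^\dagger\psi=0$. Conversely, if $f$ and $Q_n$ kill $\psi$ then they kill $B^\dagger\psi$, which is again zero by (\ref{bez}). This proves (\ref{block}).

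\emph{One irrep.} Write $p=p_n(\theta)$ with $\sin\theta\ne0$. We have $\C[\cx,\cy]/(Q_n)=\C[z,z^{-1}]$, where $z=\cx/c_n+\ii\cy/s_n$. So $f=z-e^{\ii\theta}$ gives $(f,Q_n)=\cm_p$. By (\ref{one}), $F_{n-2}(p)\neq0$, so $f,Q_n,F_{n-2}$ generate the unit ideal. We can therefore solve (\ref{bez}) with $u'=1$, and then $\ker D\cong V_p$. This proves (i).

\emph{Two equal irreps.} For this $D$, the operator $D^\dagger$ has the form (\ref{block}) with data $\bar f,\bar u',\bar u,\bar v$, where the bar conjugates coefficients. As $p$ is real, $(\bar f,Q_n)=\cm_p$. So the self-adjoint operator $\left(\begin{smallmatrix}0&D^\dagger\\ D&0\end{smallmatrix}\right)$ has kernel $V_p\oplus V_p$.

\emph{Two distinct irreps.} Let $l$ be a real affine function defining the line through the massive points $p\neq p'$. This line meets $Q_n=0$ only at $p,p'$, and transversally. So for any real $\lambda$, the polynomial $f=l+\lambda Q_n$ has
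\[ (f,Q_n)=\cm_p\cap\cm_{p'},\qquad f(\pm c_n,0)=l(\pm c_n,0)\ne0.\]
We choose $\lambda$ so that all roots of $f(\cx,0)$ lie in $(-c_n,c_n)$. If the two values $l(\pm c_n,0)$ have opposite signs, take $\lambda=0$. If they have the same sign, choose $\lambda$ to give $f(0,0)$ the other sign.

For $1\le j<n$, $Q_j$ does not divide $f$, because $\deg f\le2$ and $f(p)=0\ne Q_j(p)$. Nor does $Q_0$, because $f(c_n,0)\neq0$. So the real algebra
\[ A=\R[\cx,\cy]/(f,F_{n-2})\]
is finite-dimensional. By (\ref{one}), $Q_n$ is a unit in $A$. Each real point of $A$ lies on an inner ellipse or on the segment $\cy=0$, $|\cx|<c_n$. By (\ref{nest}), $Q_n$ is nonnegative there, and so positive. Now $A$ is a product of local algebras with residue field $\R$ or $\C$, and $Q_n^{-1}$ is a nonzero square in each residue field. Such square roots lift through nilpotent ideals. Hence $u^2Q_n=1$ in $A$ for some real polynomial $u$.

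This solves (\ref{bez}) with $u'=u$ and with $f,u,v$ real. The operator (\ref{block}) is then self-adjoint, and its kernel is $V_p\oplus V_{p'}$ by the Chinese remainder theorem.
\end{proof}

\begin{example}
Take $q=1$ and $n=1$. The operator $\cx+\ii\cy$ on $E_1$ has symbol $g$. So the determined equation for a single particle is $(g-e^{\ii\theta})\psi=0$ in momentum space, an exponentiated Dirac equation as in \cite{SW}. It is not self-adjoint. The self-adjoint Dirac equation $\cy\psi=\sin\theta\,\psi$, for $0<\theta<\pi/2$, describes two particles, of masses $\theta$ and $\pi-\theta$. Adding a Wilson term, a real multiple of $1-\cx$, tilts the line $l$ and moves the second particle. By Theorem~\ref{doubling}, no self-adjoint equation has the first particle as its only solution.
\end{example}

\section{Concluding remarks}

For finite-dimensional $H$, connectedness of the calculus is the whole condition for the Wigner construction to end in differential equations. For finite quantum groups it ends in a single self-adjoint first order equation. For 2+1 quantum gravity this last statement is false: a spinning particle with a real quadratic action must have a partner of the same spin. The mass of the partner and the sign of its helicity are arbitrary, so it can be placed as close as one likes to the maximal mass $\theta=\pi$.

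Our solution spaces consist of all fields in the completion $K^*\tens W$. The equations that we construct therefore have no spurious solutions even at complex momentum, while the parity obstruction arises already from real $\theta$. Theorem~\ref{doubling} treats the massive irreps only. We have not classified the determined or self-adjoint equations for the other irreps of $D(U_q(su_2))$, although Theorem~\ref{fp} gives each of them a first order system. It would also be interesting to allow gauge symmetry, so that a particle is a quotient of a solution space, and to see whether doubling persists.

\end{document}
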